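\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\la}{\lambda}
\newcommand{\jl}{\langle\lambda\rangle}
\newcommand{\jp}{\langle\lambda'\rangle}
\newcommand{\p}{\partial}
\newcommand{\dr}{^{\mathrm{dr}}}
\newcommand{\rs}{\rho_{\mathrm s}}
\newcommand{\brs}{\bar\rho_{\mathrm s}}
\newcommand{\ini}{_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sC}{\mathsf C}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
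\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Global Existence and Thermalization for the Diffusive Generalized Hydrodynamics of a Trapped One-Dimensional Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized hydrodynamics with diffusion is studied for the Lieb--Liniger gas on a ring, in an arbitrary smooth non-constant potential. For every repulsive coupling, temperature and chemical potential, data near the Gibbs state are shown to generate a unique global solution, which converges to thermal equilibrium at the rate $\exp(-ct^{2/5})$. The exponent $2/5$ is optimal.
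\end{abstract}

\section{Introduction}

We study the initial value problem
\begin{equation}\label{ghd}
\left\{\begin{aligned}
&\p_t\rho+\p_x(v\rho)-V'(x)\p_\la\rho=\p_x\big[(1-nT)^{-1}J\big],\\
&J=\frac1{2\rs}\big[(Gq)\,\p_xn-q\,G\p_xn\big],\\
&n|_{t=0}=n\ini,
\end{aligned}\right.
\end{equation}
for $t\ge0$ and $(x,\la)\in\Omega=\TT\times\R$, where $\TT$ is a circle of any length. The unknown $n(t,x,\la)\in[0,1)$ is the occupation number of the quasi-particles of rapidity $\la$, and $V$ is an external potential. Integral operators act in $\la$ and are identified with their kernels. The operator $T$ is the convolution with $T(\la)=c_0/(\pi(c_0^2+\la^2))$, where $c_0>0$ is the coupling constant. With the dressing $f\dr=(1-Tn)^{-1}f$ and $T\dr=(1-Tn)^{-1}T$, the coefficients are
\begin{gather*}
\rs=\frac{1\dr}{2\pi},\qquad \rho=n\rs,\qquad v=\frac{\la\dr}{1\dr},\qquad q=\rho(1-n),\\
G(\la,\la')=|v(\la)-v(\la')|\,T\dr(\la,\la')^2 .
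\end{gather*}
Here $\rs$, $\rho$ and $v$ are the density of states, the quasi-particle density and the effective velocity. Equation \eqref{ghd} is the Navier--Stokes equation of generalized hydrodynamics for the Lieb--Liniger Bose gas \cite{LL}. It conserves the mass $\int_\Omega\rho$ and the energy $\int_\Omega\fh\rho$, where $\fh=\la^2/2+V(x)$. Its Gibbs states are $n_{\beta,\mu}=(1+e^{\fe})^{-1}$, where $\beta>0$, $\mu\in\R$, and $\fe$ is the unique solution of the Yang--Yang equation
\begin{equation}\label{yy}
\fe=\beta(\fh-\mu)-T\log(1+e^{-\fe})
\end{equation}
for which $\fe-\beta\fh$ is bounded; see \cite{YY,Ko}.

Generalized hydrodynamics has been investigated intensively since its introduction in \cite{BCDF,CDY}. The force term was added in \cite{DY}. The diffusion operator was found by De Nardis, Bernard and Doyon \cite{DBD}, and it extends the one known for hard rods \cite{BS}. The linearization at homogeneous states is studied in \cite{PP}, and numerical schemes are developed in \cite{MB}. On the rigorous side, H\"ubner and Doyon \cite{HD} proved global existence and uniqueness for a large class of data when both the force and the diffusion are absent.

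Whether a trapped one-dimensional Bose gas thermalizes has been debated since the quantum Newton's cradle experiment \cite{KWW}. Bastianello, De Luca, Doyon and De Nardis \cite{BDDD} proposed \eqref{ghd} as the answer. They argued from the entropy production that the Gibbs states are its only stationary states, concluded that its solutions thermalize, and supported this by simulations, in particular on a ring with a cosine potential. They also observed that fast quasi-particles have arbitrarily small diffusion constants, so that the relaxation should be slow. Their argument gives neither the existence of solutions, nor their convergence, nor a rate. We know of no existence theorem for \eqref{ghd}, even locally in time. It is therefore natural to ask whether the predicted thermalization takes place, and how fast.

We answer these questions near equilibrium. There are three difficulties. The diffusion does not act on the local chemical potential, so that the total density obeys a quasilinear hyperbolic equation. It does not act on $x$-independent perturbations of the generalized chemical potential either, and these are damped only through the force. Finally, the diffusion constant is of order $|\la|^{-3}$ at large rapidity, which is too small to control the nonlinear transport terms.

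We separate the hyperbolic and parabolic unknowns by factorizing the fugacity, which gives a normal form in the spirit of \cite{KS}. We then build a Lyapunov functional with several cross terms, a method that goes back to \cite{MN} for viscous fluids. As in \cite{Da}, the convection term is kept in the linear model. For cross terms in kinetic theory see \cite{Vi,DMS}, and \cite{CDH} for problems with a potential and several conservation laws. From the theory of soft collision kernels we borrow weights that depend on the derivative \cite{Gu}, a Gaussian weight that decreases in time \cite{DYZ}, and the splitting of velocities that yields stretched exponential decay \cite{Ca,SG}.

Fix $\beta_*>0$ and $\mu_*\in\R$, and let $H^s_\theta$ be the space with norm $\norm{e^{\theta\beta_*\la^2}f}_{H^s(\Omega)}$. Our main results are the following.

\begin{thm}\label{main}
Let $c_0>0$, let $V\in C^\infty(\TT)$ be non-constant, and let $s\ge3$ be an integer. There exist $\theta\in(\frac14,\frac13)$ and positive constants $\eps_0,c,C$ such that, if $n\ini\ge0$ and
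\[
\eps:=\norm{n\ini-n_{\beta_*,\mu_*}}_{H^s_{1/3}}\le\eps_0,
\]
then \eqref{ghd} has a unique solution $n\in C([0,\infty);H^s_\theta)$ with $0\le n<1$. There is a Gibbs state $n_{\beta,\mu}$ with the mass and the energy of $n\ini$ and with $|\beta-\beta_*|+|\mu-\mu_*|\le C\eps$, and
\begin{equation}\label{rate}
\norm{n(t)-n_{\beta,\mu}}_{H^s_\theta}\le C\eps\exp(-ct^{2/5}),\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{thm}\label{sharp}
In Theorem \ref{main}, assume in addition that
\[
\beta\ini:=-\lim_{R\to\infty}\frac1R\log\int_{\la^2>2R}\rho\ini\,dx\,d\la\in(0,\infty]
\]
exists and is different from $\beta$. Then there are $c_1,c_2>0$ such that, for all large $t$,
\[
\exp(-c_1t^{2/5})\le\norm{\rho(t)-\rho_{\beta,\mu}}_{L^1(\Omega)}\le\exp(-c_2t^{2/5}).
\]
\end{thm}

Theorem \ref{sharp} applies to all compactly supported data allowed in Theorem \ref{main}. It also applies to a small quench of the trap, where $n\ini$ is a Gibbs state of a nearby potential, whenever the quench changes the temperature. The exponent has a simple meaning. A quasi-particle of energy $E$ needs a time of order $E^{5/2}$ to slow down, and the proportion of such particles is exponentially small in $E$.

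The potential need not be small. It cannot be constant, since every homogeneous state would then be stationary. We make no claim about large data or about confining potentials on the line. The theorems concern the equation \eqref{ghd} and not its derivation from the quantum dynamics. In particular, it is argued in \cite{HBDD} that long-range correlations modify the diffusive term beyond linear response.

Section \ref{s2} collects the properties of the coefficients and the function spaces. In Section \ref{s3} we put the system in normal form and state the linear estimate, which is proved in Section \ref{s4}. The two theorems are proved in Section \ref{s5}.

\section{Gibbs states and weighted Sobolev spaces}\label{s2}

The pair $(\beta,\mu)$ ranges over a compact neighbourhood of $(\beta_*,\mu_*)$ in which $|\beta-\beta_*|\le\beta_*/10$, and all constants are uniform there. A bar marks the value of a quantity at $\bar n=n_{\beta,\mu}$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, and
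\[
\jl=(1+\la^2)^{1/2},\qquad M=e^{-\beta\la^2/2},\qquad d=\frac{Gq}{2\rs^2},\qquad X=\bar v\,\p_x-V'\p_\la .
\]
Let $S^m$ be the class of smooth functions on $\Omega$ which are $O(\jl^m)$ together with all their derivatives, and let $S=\bigcup_mS^m$.

We first recall some standard identities (cf.\ \cite{DBD}). The operator $n(1-Tn)^{-1}$ is symmetric, and its variation is $(1-nT)^{-1}\dot n(1-Tn)^{-1}$. Hence
\begin{equation}\label{var}
(1-nT)\dot\rho=\rs\dot n,\qquad (1-nT)(v\rho)\dot{}=\rs v\dot n,
\end{equation}
where the dot is a derivative in $t$, $x$ or a parameter. The first identity also holds for $\p_\la$, because $\rs=\frac1{2\pi}+T\rho$. Applying $1-nT$ to \eqref{ghd} gives the equivalent equation
\begin{equation}\label{neq}
\rs(\p_tn+v\p_xn-V'\p_\la n)=\p_xJ+(\p_xn)\,T\dr J .
\end{equation}
By symmetry, $\int v\rho\,d\la=\int\la\rho\,d\la$ and $\int(1-nT)^{-1}J\,d\la=2\pi\int\rs J\,d\la=0$. These relations give the conservation of mass and energy, and the continuity equation
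\begin{equation}\label{cont}
\p_t\varrho+\p_x\int\la\rho\,d\la=0,\qquad \varrho:=\int\rho\,d\la .
\end{equation}

\begin{lem}\label{gibbs}
The Gibbs state is even in $\la$, smooth in $(x,\la,\beta,\mu)$, and has the following properties.

{\rm(i)} The functions $\fe-\beta(\fh-\mu)$, $2\pi\brs-1$ and $2\pi e^{\beta(\fh-\mu)}\bar q-1$ belong to $S^{-2}$, and $\bar v-\la\in S^{-1}$.

{\rm(ii)} $X\fe=0$ and $\p_x(\bar v\bar q)-V'\p_\la\bar q=0$.

{\rm(iii)} $\p_\la\bar v\ge c$ and $\bar G(\la,\la')\ge c|\la-\la'|\jl^{-4}\jp^{-4}$.
\end{lem}

\begin{proof}
The operator $T$ has norm one on $L^\infty$, and $\sup\bar n<1$. The implicit function theorem therefore applies to \eqref{yy} and gives smoothness in the parameters. Since $T$ maps functions with Gaussian decay to functions that are $O(\jl^{-2})$ with all their derivatives, (i) follows. Differentiating \eqref{yy} gives $\p_x\fe=\beta V'1\dr$ and $\p_\la\fe=\beta\la\dr$, so $X\fe=0$. By \eqref{var}, $\p_x(\bar v\bar\rho)=V'\p_\la\bar\rho$, and (ii) follows because $X\bar n=0$.

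For (iii), differentiate $1\dr v=\la+2\pi T(\rho v)$ and use $1\dr=1+2\pi T\rho$. This gives
\[
1\dr\p_\la v=1+2\pi\int T'(\la-\la')\,\rho(\la')\big(v(\la')-v(\la)\big)\,d\la' .
\]
If $v$ is nondecreasing, the integrand is nonnegative, and then $\p_\la v\ge1/1\dr\ge1-\sup n$. For the states $n=\tau\bar n$, $0\le\tau\le1$, the number $\inf\p_\la v$ is continuous in $\tau$ and equals $1$ at $\tau=0$. Thus it stays above $1-\sup\bar n$. Finally, $\bar T\dr(\la,\la')\ge T(\la-\la')\ge c\jl^{-2}\jp^{-2}$.
\end{proof}

Until Section \ref{s5}, $s\ge2$ is any integer. For $\alpha=(j,k)$ with $j+k\le s$, write $\p^\alpha=\p_x^j\p_\la^k$. We order these indices first by $j+k$ and then by $j$, and denote the order by $\prec$. The last index is $(s,0)$. Let $p_\alpha$ be four times the number of indices that follow $\alpha$.

\begin{defn}
For $0\le\delta\le\frac18$ and $r\in\R$, set
\[
|u|_r^2=\int_\Omega u^2\jl^{2r}M^{1-\delta},\qquad
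\norm{u}_{Y^r}^2=\sum_{|\alpha|\le s}|\p^\alpha u|_{p_\alpha+r}^2,\qquad
\norm{u}_\flat^2=\int_\Omega u^2e^{-3\beta_*\la^2/4}.
\]
The space $\hat Y^r$ is defined like $Y^r$, but without the index $(s,0)$. The space of source terms is
\[
\cW=\p_xY^{3/2}+\hat Y^{-1},
\]
with the infimum norm. For the coefficients we use, for $m\le0$,
\[
\norm{f}_{\cB^m}=\max_{k\le s}\sup_\la\jl^{-m}\norm{\p_\la^kf(\cdot,\la)}_{H^s(\TT)},\qquad
\cH=e^{-\jl}H^s(\Omega),\qquad \cA^m=\cB^m+\cH .
\]
We write $Y^r_\delta$ when the value of $\delta$ has to be shown.
\end{defn}

\begin{lem}\label{prod}
The following products are continuous, uniformly in $\delta$.

{\rm(i)} $\cA^m\cA^{m'}\subset\cA^{m+m'}$, $\ \cA^0\cH\subset\cH$, $\ MY^r\subset\cH$, $\ \cA^mY^r\subset Y^{r-m}$ and $\la Y^r\subset Y^{r-1}$.

{\rm(ii)} $Y^r\,\p_x\cA^m\subset\cW$ if $r-m\ge-1$.

{\rm(iii)} If $Z\in Y^0$, $f\in\cA^0$ and $F\in\cW$, then $Z\,T(MfF)$ and $Z\int MfF\,d\la$ belong to $\cW$.
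\end{lem}

\begin{proof}
The number $p_\alpha$ increases when a derivative is removed, and $H^l(\TT)H^j(\TT)\subset H^j(\TT)$ for $l\ge\max(j,1)$. Leibniz' rule in $\la$ then proves (i) for factors in $\cB^m$ and for the factor $\la$. It also shows that a factor which satisfies the bounds of $\cB^m$ with $H^{s-1}(\TT)$ in place of $H^s(\TT)$ maps $Y^r$ into $\hat Y^{r-m}$. This proves (ii) for $\cB^m$. It proves (iii) as well, because $MfF\in e^{-\jl}H^{s-1}(\Omega)$.

Up to powers of $\jl$, the norm of $u$ in $Y^r$ is that of $M^{(1-\delta)/2}u$ in the algebra $H^s(\Omega)$. Such powers are absorbed by $e^{-\jl}$, which gives the rest of (i). For the rest of (ii), it suffices to show that $u\,\p_xh\in(1-\p_x)H^s(\Omega)$ when $u,h\in H^s(\Omega)$. Since $u\,\p_xh\in H^{s-1}(\Omega)$, we only need $\p_\la^s(u\,\p_xh)\in L^2_\la H^{-1}_x$. The term $u\,\p_x\p_\la^sh$ lies in this space because $u\in L^\infty_\la H^1_x$. In each of the other terms one factor is in $L^2(\Omega)$ and the other is in $H^1(\Omega)\subset L^\infty_\la L^2_x$, so the product is in $L^2_\la L^1_x$.
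\end{proof}

\begin{lem}\label{coef}
For $n$ near $\bar n$ in $\cH$, the quantities
\[
2\pi\rs-1\in\cB^{-2},\quad v-\la\in\cB^{-1},\quad T\dr:\cH\to\cB^{-2},\quad G:\cH\to\cA^{-3},\quad d\in\cA^{-3}
\]
depend smoothly on $n$. Moreover $d\ge c\jl^{-3}$ and $\bar d\in S^{-3}$.
\end{lem}

\begin{proof}
The kernel $\bar T\dr$ is bounded with all its $x$-derivatives, so $1-T\bar n$ has the inverse $1+\bar T\dr\bar n$ on $L^\infty_\la H^s_x$. Hence $1-Tn$ is invertible there, analytically in $n$. Apply the inverse to $T(\cdot-\la')$ and its derivatives, and use $T\dr=T+TnT\dr$. We find that $T\dr(\la,\la')-T(\la-\la')$ and all its derivatives in $(\la,\la')$ are $O(\jl^{-2})$ in $H^s(\TT)$. As $f\dr=f+T\dr(nf)$, the first three assertions follow.

In particular $v$ is still increasing, by Lemma \ref{gibbs}. Therefore
\begin{equation}\label{sgn}
G=\operatorname{sgn}(\la-\la')\,G_1,\qquad G_1=\big(v(\la)-v(\la')\big)\,T\dr(\la,\la')^2 ,
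\end{equation}
and $G_1$ is analytic in $n$. Split $G$ by a smooth cut-off in $\la-\la'$. Away from the diagonal, the kernel and its derivatives are $O(\jl^{-3}\jp^5)$ in $H^s(\TT)$, so this part maps $\cH$ into $\cB^{-3}$. The other part is an integral, over bounded $w$, of translations by $w$ followed by multiplications by $\pm G_1(\la,\la-w)\in\cB^0$. It maps $\cH$ into $\cH$. This gives $d\in\cA^{-3}$, and $\bar d\in S^{-3}$ since $s$ is arbitrary. The lower bound holds for $\bar d$ by Lemma \ref{gibbs}(iii), and for $d$ by continuity.
\end{proof}

\section{Reformulation of the system}\label{s3}

With the dressing taken at $\bar n$, define the operators
\begin{gather*}
\sC u=(1-\bar nT)^{-1}(\bar q\,u\dr),\qquad \sB u=(1-\bar nT)^{-1}(\bar q\bar v\,u\dr),\\
\sD u=(1-\bar nT)^{-1}\Big[\bar q\bar d\,u\dr-\frac{\bar q}{2\brs}\bar G\Big(\frac{\bar q\,u\dr}{\brs}\Big)\Big].
\end{gather*}
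These are the susceptibility, current and Onsager operators (cf.\ \cite{DBD}). They are symmetric in $L^2(\R)$ for each $x$. We have $\sB1=\sC\la$, $\sD1=0$, and $\int u\,\sC u\,d\la=\int\bar q|u\dr|^2d\la\simeq\int Mu^2d\la$. Set
\[
\varkappa(x)=\int\sC1\,d\la>0,\qquad \Pi u=\frac1\varkappa\int\sC u\,d\la,\qquad Q=1-\Pi .
\]
Thus $\Pi$ is an average in $\la$ with a weight in $MS^0$, and $\Pi\la=0$ by parity.

We multiply the fugacity in \eqref{yy} by $e^aZ$, where $a=a(t,x)$, $Z=1+g$ and $\Pi g=0$. That is, we define $n$ by
\begin{equation}\label{chart}
n=\frac{y}{1+y},\qquad y=Ze^{a-\beta(\fh-\mu)+L},\qquad L=T\log(1+y).
\end{equation}
For small $(a,g)\in H^s(\TT)\times Y^0$, the implicit function theorem gives a solution $L\in\cB^{-2}$ that is smooth in $(a,g)$, since the derivative in $L$ at the origin is $1-T\bar n$. We can write
\[
n=Z\nu,\qquad q=Z\hat q,\qquad \nu=\frac{e^{a-\beta(\fh-\mu)+L}}{1+y},\qquad \hat q=\rs\nu(1-n),
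\]
where $\nu/M$ and $\hat q/M$ are invertible elements of $\cA^0$. Conversely, $n$ determines
\[
e^aZ=\frac{n}{\bar n}\,\frac{1-\bar n}{1-n}\,e^{\bar L-L},
\]
and $e^a$ is obtained by applying $\Pi$. We shall never divide by $Z$.

Let $\cR u=u-Z\,T(\nu u)$. Its inverse is $\cR^{-1}u=u+Z\,T\dr(\nu u)$, and $\cR^{-1}(Zf)=Zf\dr$. For any first-order derivative $\p$, differentiation of \eqref{chart} gives
\begin{equation}\label{dn}
\rs\,\p n=\hat q\,\cR^{-1}\big(\p g+Z\,\p(a-\beta\fh)\big).
\end{equation}
In particular,
\begin{equation}\label{dxn}
\rs\p_xn=\hat q\gamma+(\p_xa-\beta V')\,q\,1\dr,\qquad \gamma:=\cR^{-1}\p_xg .
\end{equation}
The second term contributes to $\p_xn$ a $\la$-independent multiple of $q$, which drops out of $J$. Hence
\[
J=\hat q\hat J,\qquad \hat J=d\,\gamma-\frac Z{2\rs}G\Big(\frac{\hat q\gamma}{\rs}\Big),
\]
and \eqref{neq} becomes $\p_tg+Z\p_ta=\Gamma$, where
\begin{equation}\label{Gam}
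\Gamma=V'\p_\la g-\la Z\p_xa+\cR\Big[-v\gamma+\hat q^{-1}\p_xJ+\hat q^{-1}(\p_xn)\,T\dr J\Big].
\end{equation}

As hyperbolic unknown we take $\sigma=(\varrho-\bar\varrho)/\varkappa$. By \eqref{var} and \eqref{dn}, the differential of $\rho$ at the origin is $\sC(a+g)$, so that of $\sigma$ is $a$. Therefore $a\in H^s(\TT)$ is a smooth function of
\[
\phi:=\sigma+g\in Y^0,\qquad \sigma=\Pi\phi,\quad g=Q\phi,
\]
and, when either side is small,
\begin{equation}\label{equiv}
\norm{\phi}_{Y^0}\simeq\norm{(n-\bar n)/M}_{Y^0}.
\end{equation}
By \eqref{var}, $\p_x\int f\rho\,d\la=\int f\dr\rs\p_xn\,d\la$ for $f=1,\la$. We use \eqref{dxn} to eliminate $\p_xa$ between these two identities. With
\[
U(\phi)=\frac{\int q\,1\dr\la\dr\,d\la}{\int q\,(1\dr)^2\,d\la},\qquad U(0)=0,
\]
equations \eqref{cont} and \eqref{neq} give
\begin{equation}\label{nf}
\left\{\begin{aligned}
&\p_t\sigma+U\p_x\sigma=-\frac1\varkappa\Big[U(\bar\varrho'+\varkappa'\sigma)+\int(\la\dr-U1\dr)\,\hat q\gamma\,d\la\Big],\\
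&\p_tg=\Gamma-Z\,\Pi\Gamma .
\end{aligned}\right.
\end{equation}
Conversely, suppose that \eqref{nf} holds. Then $\p_tg+Z\p_ta-\Gamma=Z\chi$ for some $\chi(t,x)$, and the difference of the two sides of \eqref{ghd} is $\chi(1-nT)^{-1}(q1\dr)$. Its integral in $\la$ equals $\chi\int q(1\dr)^2d\la$ and vanishes by \eqref{cont}. So $\chi=0$, and \eqref{nf} is equivalent to \eqref{ghd}.

The linearization of $\Gamma$ is $\cL\phi$, where
\[
\cL=V'\p_\la-\sC^{-1}\sB\,\p_x+\sC^{-1}\p_x\sD\,\p_x .
\]
We can linearize $\p_x(v\rho)-V'\p_\la\rho$ either directly or in the form used to derive \eqref{Gam}. Comparing the two results, we get
\begin{equation}\label{skew}
\p_x(\sB u)-V'\p_\la(\sC u)=\sB\p_xu-V'\sC\p_\la u .
\end{equation}
It follows that $\Pi\cL\phi=-\varkappa^{-1}\p_x\fm$ with $\fm=\int\la\,\sC g\,d\la$, in agreement with the linearization of \eqref{cont}. Thus \eqref{nf} takes the form
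\begin{equation}\label{lin}
\p_t\phi+U\p_x\sigma-\cL\phi=F_0+F,\qquad F_0=F_0(t,x),\quad \Pi F=0,
\end{equation}
where $F_0(\phi)$ and $F(\phi)$ are the right-hand sides of \eqref{nf} minus their linear parts. The two components of \eqref{lin} are
\begin{equation}\label{comp}
\p_t\sigma+U\p_x\sigma+\varkappa^{-1}\p_x\fm=F_0,\qquad \p_tg-Q\cL g+\la\p_x\sigma=F .
\end{equation}

\begin{lem}\label{coer}
We have
\[
-(\sC\cL u,u)=\cI(u):=(\sD\p_xu,\p_xu)\ge c\int_\Omega\jl^{-3}M\,|Q\p_xu|^2 .
\]
\end{lem}

\begin{proof}
The equality holds because \eqref{skew} says that $\sB\p_x-V'\sC\p_\la$ is skew-symmetric. For a function $f(\la)$ and $w=f\dr/\brs$,
\[
\int f\,\sD f\,d\la=\frac14\iint\bar G(\la,\la')\,\bar q(\la)\bar q(\la')\,|w(\la)-w(\la')|^2d\la\,d\la' .
\]
Let $w_\pm$ be the mean of $w$ over $\pm[1,2]$. By Lemma \ref{gibbs}(iii), the double integral controls $\int_{\pm\la\le0}\jl^{-3}M|w-w_\pm|^2$ and $|w_+-w_-|^2$. Hence it controls $\int_\R\jl^{-3}M|w-w_+|^2$. It remains to note that $f-w_+/(2\pi)=(1-T\bar n)(\brs(w-w_+))$, and that $1-T\bar n$ and $Q$ are bounded on $L^2(\jl^{-3}Md\la)$.
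\end{proof}

We measure the dissipation by the two norms
\[
\norm{\phi}_D^2=\norm{\phi}_{Y^{-3/2}}^2+\norm{\p_xg}_{Y^{-3/2}}^2,\qquad
\norm{\phi}_\cV^2=\norm{\phi}_{Y^1}^2+\norm{\p_xg}_{Y^{-3/2}}^2 .
\]

\begin{lem}\label{nonl}
Near the origin of $Y^0$, the map $U$ is smooth with values in $H^s(\TT)$. The pair $\mathcal F=(F_0,F)$ satisfies $\mathcal F(0)=0$ and, uniformly in $\delta$,
\[
\norm{\mathcal F(\phi_1)-\mathcal F(\phi_2)}_{H^s(\TT)\times\cW}\le C\sum_{i=1,2}\big(\norm{\phi_i}_{Y^0}\norm{\phi_1-\phi_2}_\cV+\norm{\phi_i}_\cV\norm{\phi_1-\phi_2}_{Y^0}\big).
\]
\end{lem}

\begin{proof}
Remove the linear term $(V'\p_\la-\la\p_x)g$ from the second equation of \eqref{nf}. We claim that the right-hand sides then have the form $\mathcal G_1(\phi)\p_xg+\mathcal G_0(\phi)$, where $\mathcal G_0(0)=0$, and where $\mathcal G_0(\phi)\in H^s(\TT)\times\cW$ and the operator $\mathcal G_1(\phi):Y^{-3/2}\to H^s(\TT)\times\cW$ depend smoothly on $\phi\in Y^0$. The lemma follows from this, because
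\[
\mathcal F(\phi)=\big(\mathcal G_1(\phi)-\mathcal G_1(0)\big)\p_xg+\mathcal G_0(\phi)-\mathcal G_0'(0)\phi .
\]

We check the claim term by term with Lemmas \ref{prod} and \ref{coef}. Let $\p_xg\in Y^{-3/2}$. Then $\gamma-\p_xg=ZT\dr(\nu\p_xg)\in Y^2$ and $\hat q\gamma\in\cH$, which settles the first equation. The assertion on $U$ follows in the same way. Next, $\la Z\p_xa\in\cW$ by Lemma \ref{prod}(ii), and
\[
v\gamma-\la\p_xg=(v-\la)\gamma+\la(\gamma-\p_xg)\in Y^{-1/2},\qquad ZT(\nu v\gamma)\in Y^2 .
\]
Since $d$ and $G(\hat q\gamma/\rs)$ lie in $\cA^{-3}$, we have $\hat J\in Y^{3/2}$ and $J\in\cH$. Put $u=n/M\in Y^0$ and $f=(M/\hat q)\,T\dr J\in\cA^{-2}$. By Lemma \ref{prod}(i) and (ii),
\[
\hat q^{-1}\p_xJ=\p_x\hat J+\frac M{\hat q}\hat J\,\p_x\frac{\hat q}M\in\cW,\qquad
\hat q^{-1}(\p_xn)T\dr J=\p_x(fu)-u\,\p_xf\in\cW .
\]
The operators $\cR$ and $Z\Pi$ preserve $\cW$ by Lemma \ref{prod}(iii). Finally, $\Pi(V'\p_\la-\la\p_x)g\in H^{s-1}(\TT)$ for $g\in Y^0$, so its product with $Z$ lies in $\hat Y^0$.
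\end{proof}

We now regard $U$, $F_0$ and $F$ in \eqref{lin} as given, and we let $\delta$ depend on time.

\begin{prop}\label{linear}
There exist $\delta_*\in(0,\frac18]$, constants $c,C>0$ and quadratic forms $\cE_\delta\simeq\norm{\cdot}_{Y^0_\delta}^2$, $0\le\delta\le\delta_*$, with the following property. Let $\delta(t)\in(0,\delta_*]$ be of class $C^1$ on $I=[t_0,t_1]$, with $-1\le\delta'<0$. Let $\phi(t_0)\in Y^0$, $U\in L^\infty(I;H^s(\TT))$, $F_0\in L^2(I;H^s(\TT))$ and $F\in L^2(I;\cW)$, with $\Pi F=0$. Then \eqref{lin} has a unique solution in $L^\infty(I;Y^0)\cap L^2(I;\cV)$. It is continuous with values in $Y^0_{\tilde\delta}$ for $\tilde\delta<\min\delta$, and
\begin{equation}\label{lyap}
\ddt\cE_{\delta}(\phi)+c\norm{\phi}_D^2+c|\delta'|\norm{\phi}_{Y^1}^2\le C\cS+C(\sC\phi,1)^2+C(\sC\phi,\fh)^2,
\end{equation}
where
\[
\cS=\big(\norm{F_0}_{H^s}+\norm{F}_\cW+\norm{U}_{H^s}\norm{\sigma}_{H^s}\big)\norm{\phi}_\cV .
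\]
The same solution satisfies \eqref{lyap} also with $\delta$ replaced by $0$ throughout.
\end{prop}

\section{Estimates for the linear system}\label{s4}

This section contains the proof of Proposition \ref{linear}. We first derive \eqref{lyap}. The computations are justified, and the solution is constructed, in Subsection \ref{solv}.

Call a family $K(x)$ of operators in $\la$ \emph{regularizing} if, for all $j,k\ge0$,
\[
|\p_\la^k(\p_x^jK)u(\la)|\le C\jl^C\sum_{k'\le\max(k-1,0)}\int|\p_\la^{k'}u(\la')|\jp^CM(\la')\,d\la' ,
\]
with $C$ depending on $j$ and $k$. This class is stable under composition and under multiplication by elements of $S$. It contains $TM$, $\bar T\dr M$ and $\Pi$. It also contains $\bar GM$. Indeed, $G_1$ in \eqref{sgn} vanishes on the diagonal, so the first derivative falls on $G_1$ only, and further derivatives are taken after the substitution $\la'=\la-w$.

Since $(1-T\bar n)^{\pm1}-1$ is regularizing, the linearization of \eqref{Gam} shows that the second equation of \eqref{comp} can be written as
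\begin{equation}\label{geq}
Pg=\p_x(K_2\p_xg)+K_1\p_xg+K_0g-\p_x(\la\sigma)+F,\qquad P:=\p_t+X-\bar q^{-1}\p_x\,\bar q\bar d\,\p_x ,
\end{equation}
with regularizing $K_i$. We begin with the scalar equation
\[
Pu=f=\p_xf_1+f_2+f_3 .
\]
Let $p$ be one of the numbers $p_\alpha$, and put
\[
D_p(u)=|u|_{p-\frac32}+|\p_xu|_{p-\frac32},\qquad
\Sigma=\big(|f_1|_{p+\frac32}+|f_2|_{p+\frac32}\big)D_p(u)+|f_3|_{p-1}|u|_{p+1}.
\]
By Lemma \ref{gibbs}(ii), for any weight $\Theta(t,x,\la)$,
\begin{equation}\label{id}
\frac12\ddt\int\bar q\Theta u^2+\int\bar q\bar d\,\Theta|\p_xu|^2=\frac12\int\bar q(\p_t\Theta+X\Theta)u^2-\int\bar q\bar d\,\p_x\Theta\,u\,\p_xu+\int\bar q\Theta uf .
\end{equation}

\subsection{Large rapidities}

Let $\fe_1=\fe+C_0\ge1$, with $C_0$ a constant. For a small $\eta>0$, take
\[
\Theta=W(1+\eta\vartheta),\qquad W=\fe_1^pe^{\delta\fe_1},\qquad \vartheta=-V'(x)\,\la\jl^{-5}.
\]
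Then $XW=0$, $\p_t\Theta=\delta'\fe_1\Theta$, and
\[
X\vartheta=-V''\jl^{-3}+O(\jl^{-5}),\qquad |\p_x\Theta|\le C(\delta+\jl^{-2})W .
\]
By Lemma \ref{gibbs}(i), $\bar qW=w(\la)e^{-\beta'V(x)}(1+O(\jl^{-2}))$, where $\beta'=(1-\delta)\beta$ and $w\simeq\jl^{2p}M^{1-\delta}$. Since $V$ is not constant,
\[
\int_\TT V''e^{-\beta'V}dx=\beta'\int_\TT|V'|^2e^{-\beta'V}dx>0 .
\]
Splitting $u$ into its mean in $x$ and the remainder, we get from Poincar\'e's inequality
\[
\int_\TT V''e^{-\beta'V}u^2dx\ge c\int_\TT u^2dx-C\int_\TT|\p_xu|^2dx .
\]
Consequently
\[
\int\bar q\,(X\Theta)\,u^2\le-c\eta|u|_{p-\frac32}^2+C\eta|\p_xu|_{p-\frac32}^2+C|u|_{p-\frac52}^2 .
\]
The term of \eqref{id} that contains $\p_x\Theta$ is at most half of the dissipation term plus $C\delta^2|u|_{p-3/2}^2+C|u|_{p-5/2}^2$. We fix $\eta$ small, and then $\delta_*$ small. The term $C|u|_{p-5/2}^2$ is absorbed outside a bounded set of rapidities. Hence, for some $\zeta_0\in C_c^\infty(\R)$,
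\begin{equation}\label{large}
\ddt\int\bar q\Theta u^2+cD_p(u)^2+c|\delta'||u|_{p+1}^2\le C\norm{\zeta_0u}_{L^2}^2+C\Sigma .
\end{equation}

\subsection{Bounded rapidities}

Choose $\zeta\in C_c^\infty(\R)$ equal to $1$ on the support of $\zeta_0$, and set
\[
b=\int_\TT\zeta_0u\,dx,\qquad \xi=\int_\TT V'\zeta_0u\,dx .
\]
By Poincar\'e's inequality, $\norm{\xi}_{L^2}+\norm{\zeta_0u-b/|\TT|}_{L^2}\le C\norm{\zeta_0\p_xu}_{L^2}$. Let $\kappa>0$ be the mean of $|V'|^2$. Integrating the equation in $x$, we obtain the wave system
\[
\p_tb=\p_\la\xi+r_1,\qquad \p_t\xi=\kappa\,\p_\la b+r_2 ,
\]
where
\[
\norm{r_i}_{H^{-1}(\R)}\le C\Big(\norm{\zeta_0\p_xu}_{L^2}+\norm{\zeta u}_{L^2_xH^{-1}_\la}+\sum_l\norm{\zeta_0f_l}_{L^2}\Big).
\]
Since $\norm{\p_\la b}_{H^{-1}}^2=\norm{b}_{L^2}^2-\norm{b}_{H^{-1}}^2$, it follows that
\begin{equation}\label{bdd}
-\ddt\langle\xi,\p_\la b\rangle_{H^{-1}}+c\norm{\zeta_0u}_{L^2}^2\le C\norm{\zeta_0\p_xu}_{L^2}^2+C\norm{\zeta u}_{L^2_xH^{-1}_\la}^2+C\Sigma .
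\end{equation}
Add to \eqref{large} a large multiple of \eqref{bdd}, and then a still larger multiple of \eqref{id} with $\Theta=1$. This produces a quadratic form $E_p(u)\simeq|u|_p^2$ such that
\begin{equation}\label{scal}
\ddt E_p(u)+cD_p(u)^2+c|\delta'||u|_{p+1}^2\le C\norm{\zeta u}_{L^2_xH^{-1}_\la}^2+C\Sigma .
\end{equation}

\subsection{The derivatives of $g$}\label{der}

Write $E_\alpha=E_{p_\alpha}(\p^\alpha g)$, $D_\alpha=D_{p_\alpha}(\p^\alpha g)$ and
\[
\cM_j=\norm{\sigma}_{H^j}+\sum_{i\le j+1}\norm{\p_x^ig}_\flat .
\]
We apply $\p^\alpha$, $\alpha=(j,k)$, to \eqref{geq} and use \eqref{scal}. The commutator $[P,\p^\alpha]g$ is a sum of terms of the types
\begin{equation}\label{comm}
S^1\,\p_x\p^{\alpha'}g,\qquad \p_x\big(S^{-3}\,\p_x\p^{\alpha'}g\big),\qquad S^0\,\p_x^{j'}\p_\la^{k+1}g,
\end{equation}
with $|\alpha'|<|\alpha|$ and $j'<j$. The indices $\alpha'$ and $(j',k+1)$ precede $\alpha$, so their exponents are at least $p_\alpha+4$. These terms are thus of the form $\p_xf_1+f_2$ with $|f_i|_{p_\alpha+3/2}\le C\sum_{\alpha'\prec\alpha}D_{\alpha'}$.

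If $k\ge1$, the same bound holds for the terms with $K_i$, which involve at most $k-1$ derivatives of $g$ in $\la$. It also holds for $\norm{\zeta\p^\alpha g}_{L^2_xH^{-1}_\la}$. If $k=0$, all these terms are bounded by $C\cM_j$. The term $\p^\alpha(\la\sigma)$ is always bounded by $C\cM_j$.

Finally, let $F=\p_xF_1+F_2$ with $F_1\in Y^{3/2}$ and $F_2\in\hat Y^{-1}$. We include $\p^\alpha F_1$ in $f_1$. If $\alpha\ne(s,0)$, we take $f_3=\p^\alpha F_2$. If $\alpha=(s,0)$, we include $\p_x^{s-1}F_2$ in $f_1$. In all cases,
\begin{equation}\label{alpha}
\ddt E_\alpha+cD_\alpha^2+c|\delta'||\p^\alpha g|_{p_\alpha+1}^2\le C\sum_{\alpha'\prec\alpha}D_{\alpha'}^2+C\cM_j^2+C\cS .
\end{equation}
This system of inequalities is triangular. Hence a combination $\hat E$ of the $E_\alpha$, $\alpha\ne(s,0)$, with suitable positive coefficients satisfies
\begin{equation}\label{hat}
\ddt\hat E+c\hat D^2+c|\delta'|\norm{g}_{\hat Y^1}^2\le C\cM_{s-1}^2+C\cS,\qquad \hat D^2:=\sum_{\alpha\ne(s,0)}D_\alpha^2 .
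\end{equation}

\subsection{The damping of the density}

For $u=\p_x^sg$ we use the symmetry of $\cL$. Since $\Pi g=0$, both $\norm{\Pi u}_{H^1}$ and $\norm{\Pi\p_xu}_{L^2}$ are bounded by $C\hat D$. Apply $\p_x^s$ to the second equation of \eqref{comp} and take the scalar product with $\sC Qu$, which annihilates all functions of $(t,x)$. We have $\cL u=\cL Qu-\la\p_x\Pi u$ and $\cI(Qu)=\cI(u)$. As in \eqref{comm}, $[\p_x^s,\cL]g=\p_xf_1+f_2$ with $|f_i|_{3/2}\le C\hat D$. Lemma \ref{coer} therefore gives
\begin{equation}\label{sym}
\frac12\ddt(\sC Qu,Qu)+c\int_\Omega\jl^{-3}M|\p_xu|^2\le\int_\TT\p_x^s\sigma\;\p_x\Big(\int\la\,\sC u\,d\la\Big)dx+C\hat D^2+C\cS .
\end{equation}
The function $\p_x\int\la\,\sC u\,d\la$ differs from $\p_x^{s+1}\fm$ by $O(\hat D)$ in $L^2(\TT)$. The first equation of \eqref{comp} and the usual commutator estimate for $U\p_x$ give
\[
\frac12\ddt\int_\TT\varkappa|\p_x^s\sigma|^2\le-\int_\TT\p_x^s\sigma\,\p_x^{s+1}\fm+C\hat D\norm{\sigma}_{H^s}+C\cS,\qquad
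\ddt\norm{\sigma}_{L^2}^2\le C\cM_0^2+C\cS .
\]
The leading terms cancel when the first of these inequalities is added to \eqref{sym}.

To obtain damping, we use the equation of $\fm$. After an integration by parts in $\la$, it reads $\p_t\fm+\varkappa_1\p_x\sigma=r$. Here $\varkappa_1=\int\la\,\sC\la\,d\la>0$, and $r$ is a sum of integrals of $g$, $\p_xg$, $\p_x^2g$ and $F$ against weights in $MS$. Thus
\[
\ddt\int_\TT\p_x^{s-1}\fm\,\p_x^s\sigma+c\norm{\p_x^s\sigma}_{L^2}^2\le C\norm{\p_xu}_\flat^2+C\cM_{s-1}^2+C\cS ,
\]
where the term containing $\p_t\p_x^s\sigma$ has been integrated by parts once. For a small $\eta_1>0$, the form
\[
E_*=(\sC Qu,Qu)+\int_\TT\big(\varkappa|\p_x^s\sigma|^2+\sigma^2+\eta_1\,\p_x^{s-1}\fm\,\p_x^s\sigma\big)dx
\]
satisfies
\[
\ddt E_*+c\cM_s^2\le C\hat D^2+C\cM_{s-1}^2+C\cS .
\]

We combine this with \eqref{hat} and with \eqref{alpha} for $\alpha=(s,0)$. Let $\cE'=A_1\hat E+A_2E_*+E_{(s,0)}$ with $A_1\gg A_2\gg1$, so that $\cE'\simeq\norm{\phi}_{Y^0}^2$. Interpolation in $x$ bounds $\cM_{s-1}$ by an arbitrarily small multiple of $\cM_s$ plus $C\norm{\phi}_\flat$. We conclude that
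\begin{equation}\label{almost}
\ddt\cE'+c\norm{\phi}_D^2+c|\delta'|\norm{\phi}_{Y^1}^2\le C\norm{\phi}_\flat^2+C\cS .
\end{equation}

\subsection{Removal of the lower order term}

The operators $\sB,\sC,\sD$ map $S$ into $MS$, and $\sC^{-1}$ maps $MS$ into $S$. Hence the transpose $\cL^{\mathsf t}$ preserves $MS$. Let $(\Phi_i)$ be a dense sequence in $C_c^\infty(\Omega)$. For $N\ge1$ and $0\le j\le3$, define
\[
\ell_j=\Big(\big(\phi,(\cL^{\mathsf t})^j\p_x\p_\la\Phi_i\big)\Big)_{1\le i\le N}\in\R^N .
\]
Then $|\ell_j|\le C_N\norm{\phi}_\flat$. Moreover $|\ell_0|^2\le C_N\cI(\phi)$ by Lemma \ref{coer}, because $(\phi,\p_x\p_\la\Phi_i)=-(Q\p_x\phi,\p_\la\Phi_i)$.

\begin{lem}\label{modes}
For every $\eta_2>0$ there is an $N$ such that, for all $\phi$,
\[
\norm{\phi}_\flat^2\le\eta_2\norm{\phi}_D^2+N\big(|\ell_0|^2+|\ell_1|^2+|\ell_2|^2+(\sC\phi,1)^2+(\sC\phi,\fh)^2\big).
\]
\end{lem}

\begin{proof}
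It suffices to take $\delta=0$. If the claim fails, there are counterexamples $\phi_N$ with $\norm{\phi_N}_\flat=1$, for parameters $(\beta_N,\mu_N)$ which we may assume to converge. They are bounded in $\norm{\cdot}_D$. By Rellich's theorem a subsequence converges in $\norm{\cdot}_\flat$ to some $\phi\ne0$. For the limiting parameters,
\[
\p_x\p_\la\cL^j\phi=0\quad(j=0,1,2),\qquad(\sC\phi,1)=(\sC\phi,\fh)=0 ,
\]
in the sense of distributions.

The case $j=0$ gives $\phi=A(x)+B(\la)$, whence $\cL\phi=V'B'-\la A'$. The case $j=1$ gives $V''B''=A''$. Since $V''\not\equiv0$, $B''$ is a constant $k_2$, and periodicity yields $\phi=k_2\fh+k_1\la+k_0$. Then $\cL\phi=k_1V'$ and $\cL^2\phi=-k_1\la V''$. The case $j=2$ gives $k_1V'''=0$, so $k_1=0$. Thus $\phi$ is a combination of $1$ and $\fh$, and $(\sC\phi,\phi)=0$. This is a contradiction.
\end{proof}

Fix $\eta_2$ so that the term $C\eta_2\norm{\phi}_D^2$ is absorbed in \eqref{almost}. By \eqref{lin}, $\ell_j'=\ell_{j+1}$ up to source terms. Hence, for $\mathcal Y=-A_3\,\ell_0\cdot\ell_1-\ell_1\cdot\ell_2$,
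\[
\ddt\mathcal Y\le-A_3|\ell_1|^2-|\ell_2|^2+A_3|\ell_0||\ell_2|+|\ell_1||\ell_3|+C\cS .
\]
Given $\eta_3>0$, we can choose $A_3$ so large that
\[
\ddt\mathcal Y+\tfrac12\big(|\ell_1|^2+|\ell_2|^2\big)\le\eta_3\norm{\phi}_D^2+C\cI(\phi)+C\cS .
\]
By Lemma \ref{coer} we also have $\ddt(\sC\phi,\phi)+2\cI(\phi)\le C\cS$. Define
\[
\cE_\delta=\cE'+A_4\mathcal Y+A_5(\sC\phi,\phi).
\]
We choose $A_4$ large, then $\eta_3$ small, and finally $A_5$ large. Then $\cE_\delta\simeq\norm{\phi}_{Y^0}^2$, and \eqref{lyap} follows from \eqref{almost} and Lemma \ref{modes}.

\subsection{Solvability}\label{solv}

We first justify the identities. Suppose that $u$, $\p_xu$ and the $f_i$ are locally square integrable. Mollification in $\la$ commutes with $\p_t-V'\p_\la$, and all other terms of $Pu=f$ lie locally in $L^2_{t,\la}H^{-1}_x$. Hence $u$ is continuous in time with values in $L^2_{\rm loc}$, and \eqref{id} holds for compactly supported $\Theta$. General weights are reached with cut-offs that are functions of $\fe_1/R$, since these are annihilated by $X$.

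Say that $u$ is in the \emph{basic class} if $\int_I\int_\Omega M(u^2+\jl^{-3}|\p_xu|^2)<\infty$. For such a solution, use \eqref{id} with $\Theta=W$ and with $\fe_1$ replaced by $\min(\fe_1,R)$, apply Gronwall's lemma, and let $R\to\infty$. We find that $|u|_p\in L^\infty(I)$ and $D_p(u),|u|_{p+1}\in L^2(I)$, provided that $|u(t_0)|_p<\infty$ and that the norms of the $f_i$ in $\Sigma$ lie in $L^2(I)$. The identities involving $\sC$ follow by the same mollification. The extra weight $M^{-\delta}$, $\delta>0$, makes all integrals converge, and it also covers the estimates with $\delta$ replaced by $0$. Thus \eqref{lyap} holds for every solution in $L^\infty Y^0\cap L^2\cV$, and uniqueness follows from Gronwall's lemma.

For existence, let $\sigma\in L^2(I;H^s(\TT))$ be given, and consider the second equation of \eqref{comp}. We use Lions' theorem \cite[Ch.~III]{Li}. It states that if $\mathscr F_0$ is a subspace of a Hilbert space $\mathscr F$, with a stronger pre-Hilbert norm, then a bilinear form on $\mathscr F\times\mathscr F_0$ which is continuous in its first argument and coercive on $\mathscr F_0$ represents every continuous linear form on $\mathscr F_0$. Take for $\mathscr F$ the functions of the basic class with $\Pi g=0$, and for $\mathscr F_0$ the smooth functions of $t$ with values in $QS$ which vanish at $t_1$, adding $\norm{M^{1/2}g(t_0)}_{L^2}^2$ to the squared norm. By Lemma \ref{coer}, the weak formulation for $e^{-At}g$ in the scalar product $(\sC\cdot,\cdot)$ is coercive for large $A$. This gives a solution $g$ in the basic class, and the preceding paragraph improves its weight.

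The derivatives $\p^\alpha g$ are treated successively in the order $\prec$. If $\alpha=(j,k)$ with $k\ge1$, apply \eqref{id} with $\Theta=1$ to a difference quotient in $\la$ of $\p_x^j\p_\la^{k-1}g$. If $k=0$, apply the computation \eqref{sym} to a difference quotient in $x$ of $\p_x^{j-1}g$, with $\la\p_x\sigma$ as a source. By Subsection \ref{der}, the sources are bounded by the data and by derivatives already estimated. So $\p^\alpha g$ is in the basic class, and its weight is improved as before.

We obtain an affine map $\sigma\mapsto g$ which is Lipschitz from $L^2H^s$ into $L^\infty Y^0\cap L^2\cV$. In particular $\p_x\fm\in L^2H^s$. Solving the transport equation in \eqref{comp} with this $\fm$ defines a map of $C([t_0,t_0+\tau];H^s(\TT))$ into itself, with Lipschitz constant $C\tau$. For small $\tau$ it has a fixed point, and we repeat the argument until $t_1$ is reached. The asserted continuity follows from that of $\sigma$ and of the $\p^\alpha g$ in $L^2_{\rm loc}$, together with the bound in $Y^0$. Proposition \ref{linear} is proved.\qed

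\section{Global existence, uniqueness and thermalization}\label{s5}

Let now $s\ge3$, and let $\delta_*$ be admissible in Proposition \ref{linear} for both $s$ and $s-1$. Set
\[
\delta_0=\frac{\delta_*}2,\qquad \delta(t)=\delta_0\big(1+(1+t)^{-1/3}\big),\qquad \tau(t)=|\delta'(t)|,\qquad \theta=\frac14\Big(1+\frac{\delta_0}2\Big).
\]

The derivatives of $\bar\rho$ with respect to $\beta\mu$ and $-\beta$ are $\sC1$ and $\sC\fh$. The Jacobian of mass and energy in these variables is therefore the Gram matrix of $1$ and $\fh$ for $(\sC\cdot,\cdot)$, which is invertible. So there is a pair $(\beta,\mu)$, within $C\eps$ of $(\beta_*,\mu_*)$, for which $\bar n$ has the mass and the energy of $n\ini$. We have $\norm{n\ini-\bar n}_{H^s_{1/3}}\le C\eps$. Since $(1+\delta_*)\beta/4<\beta_*/3$, \eqref{equiv} gives $\norm{\phi(0)}_{Y^0}\le C\eps$. Similarly, if $\eps_0$ is small, then for small perturbations
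\begin{equation}\label{sand}
c\norm{\phi}_{Y^0_{\delta_0/4}}\le\norm{n-\bar n}_{H^s_\theta}\le C\norm{\phi}_{Y^0_{3\delta_0/4}} .
\end{equation}

\subsection{Construction on a unit time interval}\label{unit}

Let $I=[l,l+1]$ with $l\ge0$, put $\tau=\tau(l)$, and define
\[
\tn{\phi}^2=\sup_I\norm{\phi}_{Y^0}^2+\tau\int_I\norm{\phi}_\cV^2\,dt .
\]
By \eqref{lyap} and Gronwall's lemma, solutions of \eqref{lin} satisfy
\begin{equation}\label{loc}
\tn{\phi}\le C\norm{\phi(l)}_{Y^0}+C\tau^{-1/2}\big(\norm{F_0}_{L^2H^s}+\norm{F}_{L^2\cW}+\norm{U}_{L^\infty H^s}\tn{\phi}\big),
\end{equation}
with $C$ independent of $l$. Assume that $\norm{\phi(l)}_{Y^0}\le\eps_1\tau$. Let $\phi^0=0$, and let $\phi^{i+1}$ solve \eqref{lin} with the initial value $\phi(l)$ and with $U,F_0,F$ evaluated at $\phi^i$. By Lemma \ref{nonl},
\[
\tn{\phi^{i+1}}\le C\eps_1\tau+C\tau^{-1}\tn{\phi^i}\big(\tn{\phi^i}+\tn{\phi^{i+1}}\big).
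\]
For $\eps_1$ small, independently of $l$, induction gives $\tn{\phi^i}\le C\eps_1\tau$.

The difference $\phi^{i+1}-\phi^i$ solves \eqref{lin} with zero data, with the velocity $U(\phi^i)$, and with the source $\mathcal F(\phi^i)-\mathcal F(\phi^{i-1})$ supplemented by the term $(U(\phi^{i-1})-U(\phi^i))\p_x\sigma^i$ in $F_0$. This last term is bounded in $H^{s-1}(\TT)$. Apply \eqref{loc} and Lemma \ref{nonl} with $s-1$ in place of $s$. We get
\begin{equation}\label{contr}
\tn{\phi^{i+1}-\phi^i}_{s-1}\le C\eps_1\tn{\phi^i-\phi^{i-1}}_{s-1}.
\end{equation}
The sequence thus converges to a solution $\phi$ of \eqref{nf} on $I$, and $\tn{\phi}\le C\eps_1\tau$ by weak compactness.

\subsection{Uniform bounds}

Suppose that the solution has been constructed in this way on $[0,l+1]$. Mass conservation gives $(\sC\phi,1)=\int_\TT\varkappa\sigma\,dx=0$. The energy is a smooth function of $\phi\in Y^0_0$ with differential $(\sC\cdot,\fh)$ at the origin, and it equals the energy of $\bar n$. Hence $|(\sC\phi,\fh)|\le C\norm{\phi}_{Y^0_0}^2$. Proposition \ref{linear} and Lemma \ref{nonl} now yield
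\begin{equation}\label{nl}
\ddt\cE_\delta+c\norm{\phi}_D^2+c|\delta'|\norm{\phi}_{Y^1}^2\le C\norm{\phi}_{Y^0}\big(\norm{\phi}_D^2+\norm{\phi}_{Y^1}^2\big),
\end{equation}
both for $\delta=\delta(t)$ and for $\delta=0$.

Take $\delta=\delta(t)$. By construction $\norm{\phi(t)}_{Y^0}\le C\eps_1\tau(t)$, so the right-hand side is absorbed once $\eps_1$ is fixed small enough. Since $\jl^{-3}+\tau\jl^2\ge\tau^{3/5}$, we obtain $\ddt\cE_\delta+c(1+t)^{-4/5}\cE_\delta\le0$. Therefore
\begin{equation}\label{unif}
\norm{\phi(t)}_{Y^0_{\delta(t)}}\le C\eps\exp(-ct^{1/5}),\qquad0\le t\le l+1 ,
\end{equation}
with constants independent of $l$. If $\eps_0$ is small, the right-hand side is at most $\eps_1\tau(t)$ for every $t\ge0$. So the construction can be continued on $[l+1,l+2]$. By induction the solution is global and \eqref{unif} holds for all times. By \eqref{sand} and the smoothness of the change of unknown, $n\in C([0,\infty);H^s_\theta)$.

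\subsection{The rate of convergence}

Now use \eqref{nl} with $\delta=0$. H\"older's inequality and \eqref{unif} give
\[
\norm{\phi}_{Y^0_0}\norm{\phi}_{Y^1_0}^2\le\norm{\phi}_{Y^1_0}^3\le\norm{\phi}_{Y^6_0}\norm{\phi}_{Y^{-3/2}_0}^2\le C\eps\norm{\phi}_D^2 .
\]
Hence $\ddt\cE_0+c\norm{\phi}_{Y^{-3/2}_0}^2\le0$. Split the integrals at $\jl^2=R\ge1$, and use \eqref{unif} for the larger rapidities. This gives
\[
\ddt\cE_0+cR^{-3/2}\cE_0\le CR^{-3/2}\eps^2e^{-cR},\qquad\text{so}\qquad \cE_0(t)\le C\eps^2\big(e^{-ctR^{-3/2}}+e^{-cR}\big).
\]
Choose $R=(1+t)^{2/5}$. Since $\norm{\phi}_{Y^0_{3\delta_0/4}}\le\norm{\phi}_{Y^0_0}^{1/4}\norm{\phi}_{Y^0_{\delta_0}}^{3/4}$, the estimate \eqref{rate} follows from \eqref{sand} and \eqref{unif}.

\subsection{Uniqueness and positivity}

Let $\tilde n$ be another solution that is continuous with values in $H^s_\theta$, and suppose that $\tilde n(t_0)=n(t_0)$. On a short interval $[t_0,t_1]$ it stays within $C\eps$ of $\bar n$. (If $\eps=0$, replace $\eps$ here by any small positive number.) By \eqref{sand} it corresponds to a solution $\tilde\phi$ of \eqref{nf}. Choose a decreasing affine function $\delta(t)\in(0,\delta_0/8]$ with slope $-\delta_0/16$. For this weight, both $\phi$ and $\tilde\phi$ are $O(\eps)$ in the spaces $Y^0$ and $\cV$ of order $s-1$, and their components $\sigma,\tilde\sigma$ are $O(\eps)$ in $H^s(\TT)$. The proof of \eqref{contr} gives $\tn{\phi-\tilde\phi}_{s-1}\le C\eps\tn{\phi-\tilde\phi}_{s-1}$. Thus the solutions agree on $[t_0,t_1]$, and by continuity they agree for all times.

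We have $n<1$ because $n-\bar n$ is uniformly small. For the lower bound, use $(1-nT)^{-1}J=J+nT\dr J$ and $\rs\p_xn=\p_x\rho-n\p_x\rs$ to write \eqref{ghd} as the Fokker--Planck equation
\begin{equation}\label{fp}
\p_t\rho+\p_x(v\rho)-V'\p_\la\rho=\p_x(d\,\p_x\rho+B\rho),
\end{equation}
where $\rs B=-d\,\p_x\rs-\frac12(1-n)G\p_xn+T\dr J$. Let $\omega(t)=\norm{\phi(t)}_{Y^0_{\delta_0}}$, which is integrable by \eqref{unif}. Lemma \ref{coef}, at the orders $s$ and $s-1$, gives
\begin{equation}\label{fpb}
\begin{gathered}
d\simeq\jl^{-3},\qquad|\p_xd|\le C\jl^{-3},\qquad|B|\le C\jl^{-3}+C\omega\jl^{-2},\\
|v-\bar v|\le C\omega,\qquad|\p_xv|\le C .
\end{gathered}
\end{equation}
Testing \eqref{fp} with the negative part $\rho_-$, we find
\[
\ddt\norm{\rho_-}_{L^2}^2\le\big(\norm{\p_xv}_{L^\infty}+\norm{B^2/d}_{L^\infty}\big)\norm{\rho_-}_{L^2}^2\le C\norm{\rho_-}_{L^2}^2 .
\]
Hence $\rho\ge0$ and $n\ge0$. This completes the proof of Theorem \ref{main}.\qed

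\subsection{Optimality of the exponent}

The upper bound in Theorem \ref{sharp} follows from \eqref{rate} and Lemma \ref{coef}. For the lower bound, let $\psi(r)=(1+e^{-4r})^{-1}$, so that $|\psi'|+|\psi''|\le C\psi$. For large $R$, set
\[
\Psi=\psi(\fe-R),\qquad N_R(t)=\int_\Omega\Psi\rho(t),\qquad \bar N_R=\int_\Omega\Psi\bar\rho .
\]
We have $\fe=\beta\la^2/2+O(1)$ and $\psi(r)\simeq\min(1,e^{4r})$. Hence, as $R\to\infty$,
\[
\bar N_R=e^{-R+o(R)},\qquad N_R(0)=e^{-r_0R+o(R)},\qquad r_0:=\min(\beta\ini/\beta,4)\ne1 .
\]
Since $X\Psi=0$, equation \eqref{fp} gives
\[
N_R'=\int_\Omega\rho\,\big[(v-\bar v-B)\,\p_x\Psi+\p_x(d\,\p_x\Psi)\big].
\]
On $\{\fe\ge R/2\}$ we have $\jl^{-3}\le CR^{-3/2}$, and elsewhere $\Psi\le e^{-2R}$. By \eqref{fpb} and the positivity of $\rho$,
\[
|N_R'|\le C\big(R^{-3/2}+\omega(t)\big)N_R+Ce^{-2R}.
\]

For large $t$, choose $R=At^{2/5}$. Then $CtR^{-3/2}=\eta R$, where $\eta=CA^{-5/2}$. Gronwall's lemma, applied forwards and backwards on $[0,t]$, gives
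\[
N_R(t)\le Ce^{\eta R}\big(N_R(0)+te^{-2R}\big),\qquad N_R(0)\le Ce^{\eta R}\big(N_R(t)+te^{-2R}\big).
\]
Fix $A$ so large that $\eta<\frac12\min(|r_0-1|,1)$. If $r_0>1$, the first inequality yields $N_R(t)\le\bar N_R/2$ for large $t$. If $r_0<1$, the second yields $N_R(t)\ge2\bar N_R$. In both cases, since $0\le\Psi\le1$,
\[
\norm{\rho(t)-\bar\rho}_{L^1(\Omega)}\ge\tfrac12\bar N_R\ge\exp(-2At^{2/5})
\]
for all large $t$. Theorem \ref{sharp} is proved.\qed

\end{document}
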